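\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{\{1,\ldots,n\}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Metric spectral gaps via antisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in[2,\infty)$. Naor proved that finite subsets of $L_p$ embed into Hilbert space with quadratic average distortion $O(p)$, or equivalently that $\gamma(A,\|\cdot\|_p^2)\lesssim p^2/(1-\lambda_2(A))$ for all symmetric stochastic matrices $A$. We deduce this theorem, with distortion $p/2$, from the computation of one derivative and an identity for three vectors in Hilbert space. The proof uses none of the tools of the original argument (interpolation, Markov type, duality). Unlike the later proof of Kush, Nikolov and Tang, it does not require a center for the given points. The mechanism is that an odd mapping sends pairwise differences to an antisymmetric array. Antisymmetry also removes Markov type from the proof of Naor's more general inequality for interpolation spaces.
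\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n\ge 2$ and $A=(a_{ij})\in M_n(\R)$ is symmetric and stochastic, with eigenvalues $1=\lambda_1(A)\ge\ldots\ge\lambda_n(A)$. Put $\lambda(A)\eqdef\max_{i\ge2}|\lambda_i(A)|$. Summation indices run over $\n$. If $(X,d_X)$ is a metric space with at least two points and $p\in[1,\infty)$, then $\gamma(A,d_X^p)$ is the best constant $\gamma\in(0,\infty]$ in the inequality
\begin{equation}\label{eq:gamma}
\forall\,x_1,\ldots,x_n\in X,\qquad
\frac1{n^2}\sum_{i,j}d_X(x_i,x_j)^p\le\frac{\gamma}{n}\sum_{i,j}a_{ij}d_X(x_i,x_j)^p.
\end{equation}
Expansion in an eigenbasis of $A$ gives
\begin{equation}\label{eq:hilbert}
\gamma\!\left(A,\|\cdot\|_{\ell_2}^2\right)=\frac1{1-\lambda_2(A)}.
\end{equation}
We write $L_p=L_p(\mu)$ for the real Lebesgue space of an arbitrary measure $\mu$, so $\ell_p$ is included. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants.

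Our purpose is to give a simple proof of the main theorem of~\cite{Nao14}, which extends~\eqref{eq:hilbert} to $L_p$. It appears there as Theorem~1.5 and, in its equivalent geometric form, as Corollary~1.6, both with unspecified universal constants.

\begin{theorem}\label{thm:main}
Fix $p\in[2,\infty)$ and $f_1,\ldots,f_n\in L_p$. There are $y_1,\ldots,y_n\in\ell_2$ with
\begin{equation}\label{eq:upper}
\forall\,i,j\in\n,\qquad\|y_i-y_j\|_2\le\frac p2\|f_i-f_j\|_p,
\end{equation}
and
\begin{equation}\label{eq:average}
\sum_{i,j}\|y_i-y_j\|_2^2=\sum_{i,j}\|f_i-f_j\|_p^2.
\end{equation}
Consequently, every symmetric stochastic $A\in M_n(\R)$ satisfies
\begin{equation}\label{eq:gap}
\gamma\!\left(A,\|\cdot\|_p^2\right)\le\frac{p^2}{4(1-\lambda_2(A))}.
\end{equation}
\end{theorem}

These bounds are exact at $p=2$ and have the right order as $p\to\infty$; see Remark~\ref{rem:sharp}. The whole proof is in Section~\ref{sec:embedding}. It relies on calculus and H\"older's inequality, and it is independent of the later sections.

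\subsection{Earlier proofs}
Naor~\cite{Nao14} obtains~\eqref{eq:gap} by applying complex interpolation to a high power of $A$ and returning to $A$ through the Markov type theorem of~\cite{NPSS06}. The embedding then follows by duality, and he asked for a direct construction.

Such a construction was found by Kush, Nikolov and Tang~\cite{KNT21}. Theirs is the simplest earlier proof that we know, and the closest to ours. It uses the homogeneous version $h:L_p\to L_2$ of the Mazur map~\cite{Maz29}, given by $h(0)=0$ and
\begin{equation}\label{eq:h}
h(f)\eqdef\|f\|_p^{1-\frac p2}\,|f|^{\frac p2}\,\sign(f).
\end{equation}
They show that $h$ is $O(p)$-Lipschitz. Andoni and Cheikhi~\cite[Theorem~A.1]{AC21} obtain the constant $p+1$ from the classical estimate for the Mazur map on the sphere. Since $h$ may nearly collapse the given points, one must then find a center $t$ for which $f\mapsto h(f-t)$ does not. This step is left as a conjecture in~\cite[Conjecture~A.2]{AC21}. In~\cite{KNT21} it is carried out by taking a median in each coordinate and adapting an argument of Matou\v sek~\cite{Mat97}. For spaces without suitable coordinates, a center is produced by topological degree theory~\cite{ANNRW18,KNT21}.

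We keep the mapping $h$ from these works and remove the centering step. Up to scaling, our embedding is
$$
f\mapsto\big(h(f-f_1),\ldots,h(f-f_n)\big),
$$
which is Fr\'echet's embedding with $h$ in place of the norm. Because $h$ is odd, the array $(h(f_i-f_j))_{i,j}$ is antisymmetric. This alone yields the required lower bound, in the form of the identity~\eqref{eq:identity} below. There is no median, no coordinatewise estimate, and no passage from distances to a center back to pairwise distances. In particular, no constant factor is lost.

\subsection{Interpolation spaces}
In~\cite{Nao14}, the estimate~\eqref{eq:gap} is derived from a more general inequality, whose proof is also shortened by antisymmetry. For $q\in[1,2]$ and a Banach space $X$, let $S_q(X)$ be the least $S\in[1,\infty]$ such that
\begin{equation}\label{eq:smooth}
\forall\,x,y\in X,\qquad\|x+y\|_X^q+\|x-y\|_X^q\le2\|x\|_X^q+2S^q\|y\|_X^q.
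\end{equation}
The next statement is~\cite[Theorem~4.5]{Nao14} with an explicit constant. We index complex interpolation spaces as in~\cite{BL76}, so that $\theta$ is the weight of the Hilbert space. The endpoints are omitted, since the bound is vacuous for $\theta=0$ and follows from~\eqref{eq:hilbert} for $\theta=1$.

\begin{theorem}\label{thm:interpolation}
Fix $\theta\in(0,1)$ and $q\in[1,2]$. Let $X=[Z,H]_\theta$, where $(Z,H)$ is a compatible couple of complex Banach spaces and $H$ is a Hilbert space. Then every symmetric stochastic $A\in M_n(\R)$ satisfies
$$
\gamma\!\left(A,\|\cdot\|_X^2\right)\le\frac{144\,S_q(X)^2}{\left(1-\lambda(A)^\theta\right)^{2/q}}.
$$
\end{theorem}

For $p\in(2,\infty)$ we have $\ell_p=[\ell_\infty,\ell_2]_{2/p}$ and $S_2(\ell_p)=\sqrt{p-1}$ (see~\cite{BCL94}). Theorem~\ref{thm:interpolation} thus contains the bound $\gamma(A,\|\cdot\|_{\ell_p}^2)\lesssim p/(1-\lambda(A)^{2/p})$, which is used in~\cite{Nao14} to study Ramanujan graphs.

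The original proof interpolates the composition of $A$ with the projection onto mean-zero vectors. The norm of that projection can be close to $2$. The loss is absorbed by taking a power of $A$, a device of Lafforgue (see~\cite{Pis10}), and this is why Markov type is needed. In Section~\ref{sec:interpolation} we use the projection onto antisymmetric arrays, which has norm $1$ over every Banach space. A single application of $A$ then suffices.

\subsection{Linear comparison of spectral gaps}
Neither proof uses the duality theorem~\cite[Theorem~1.3]{Nao14}. For completeness we give a short proof of that result too, in Section~\ref{sec:duality}. Here the underlying idea remains that of~\cite{Nao14}, which follows Ball~\cite{Bal92}; see also~\cite[Section~2]{Esk22}. Our only change is to apply the minimax theorem directly to the set of symmetric stochastic matrices, so that no such matrix has to be built from a separating functional. Below, $\ell_p^m(Y)$ is $Y^m$ with the metric $(\sum_{s=1}^m d_Y(y_s,z_s)^p)^{1/p}$.

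\begin{theorem}\label{thm:duality}
Fix $n\ge2$, $p,K\in[1,\infty)$, and metric spaces $X,Y$ with at least two points. The following conditions are equivalent.
\begin{enumerate}
\item $\gamma(A,d_X^p)\le K\gamma(A,d_Y^p)$ for all symmetric stochastic $A\in M_n(\R)$.
\item If $D>K$ and $x_1,\ldots,x_n\in X$ are not all equal, then for some $m\in\N$ there is a nonconstant $f:\{x_1,\ldots,x_n\}\to\ell_p^m(Y)$ with
\begin{equation}\label{eq:dual}
\sum_{i,j}d_{\ell_p^m(Y)}(f(x_i),f(x_j))^p\ge\frac{\|f\|_{\Lip}^p}{D}\sum_{i,j}d_X(x_i,x_j)^p.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:embedding}

It is immediate from~\eqref{eq:h} that $\|h(f)\|_2=\|f\|_p$ and that $h(tf)=th(f)$ for all $t\in\R$. The classical way to estimate the Mazur map is to differentiate it and use H\"older's inequality; see~\cite[Section~9.1]{BL00}. When this is done directly for $h$, the normalizing factor contributes a term of favorable sign.

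\begin{lemma}\label{lem:lip}
If $p\in[2,\infty)$ and $f,g\in L_p$, then $\|h(f)-h(g)\|_2\le\frac p2\|f-g\|_p$.
\end{lemma}

\begin{proof}
Write $r=p/2\ge1$. Approximating $f$ and $g$ by simple functions, in norm and pointwise, and using Fatou's lemma, we may assume that the measure space consists of finitely many atoms. Then $h$ is continuous, and it is continuously differentiable away from $0$. By integration along a segment and homogeneity, it suffices to show that $\|h'(f)v\|_2\le r\|v\|_p$ whenever $\|f\|_p=1$ and $v\in L_p$.

Put $u=h(f)$ and $w=|f|^{r-1}v$. The derivative of $\|\cdot\|_p$ at $f$ in the direction $v$ is $\int|f|^{p-1}\sign(f)v\,d\mu=\langle u,w\rangle$. So, by the product rule,
$$
h'(f)v=rw-(r-1)\langle u,w\rangle u.
$$
Using $\|u\|_2=1$ and then H\"older's inequality, we get
\begin{equation*}
\|h'(f)v\|_2^2=r^2\|w\|_2^2-(r^2-1)\langle u,w\rangle^2\le r^2\int|f|^{p-2}v^2\,d\mu\le r^2\|v\|_p^2.\qedhere
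\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $u_{ij}\eqdef h(f_i-f_j)$, so that $u_{ji}=-u_{ij}$ and $\|u_{ij}\|_2=\|f_i-f_j\|_p$. In the Hilbert space $\ell_2^n(L_2)$ consider the vectors
$$
z_i\eqdef\frac1{\sqrt n}(u_{i1},\ldots,u_{in}).
$$
By Lemma~\ref{lem:lip},
\begin{equation}\label{eq:z}
\|z_i-z_j\|^2=\frac1n\sum_k\|u_{ik}-u_{jk}\|_2^2\le\frac{p^2}{4}\|f_i-f_j\|_p^2.
\end{equation}
Expanding the squares shows that all $a,b,c\in L_2$ satisfy
\begin{equation}\label{eq:three}
\|a+b\|_2^2+\|b+c\|_2^2+\|c+a\|_2^2=\|a\|_2^2+\|b\|_2^2+\|c\|_2^2+\|a+b+c\|_2^2.
\end{equation}
Take $(a,b,c)=(u_{ij},u_{jk},u_{ki})$ and sum over $i,j,k$. By cyclic symmetry the three terms on the left have equal sums, and so do the first three terms on the right. Since $b+c=u_{jk}-u_{ik}$, division by $3n$ gives
\begin{equation}\label{eq:identity}
\sum_{i,j}\|z_i-z_j\|^2=\sum_{i,j}\|f_i-f_j\|_p^2+\frac1{3n}\sum_{i,j,k}\|u_{ij}+u_{jk}+u_{ki}\|_2^2.
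\end{equation}
The last term is nonnegative, so there is $s\in(0,1]$ for which the vectors $y_i=sz_i$ satisfy~\eqref{eq:average}. They satisfy~\eqref{eq:upper} by~\eqref{eq:z}, and their span is isometric to a subspace of $\ell_2$. Finally, if $\lambda_2(A)<1$, then~\eqref{eq:average}, \eqref{eq:hilbert} and~\eqref{eq:upper} give
\begin{align*}
\frac1{n^2}\sum_{i,j}\|f_i-f_j\|_p^2&\le\frac{1}{n(1-\lambda_2(A))}\sum_{i,j}a_{ij}\|y_i-y_j\|_2^2\\
&\le\frac{p^2}{4n(1-\lambda_2(A))}\sum_{i,j}a_{ij}\|f_i-f_j\|_p^2,
\end{align*}
which is~\eqref{eq:gap}.
\end{proof}

\begin{remark}\label{rem:center}
The identity~\eqref{eq:three} is classical and is usually attributed to Fr\'echet. The inequality that we drew from it can also be viewed as the Efron--Stein inequality~\cite{ES81} for an antisymmetric function of two variables. Only two properties of $h$ enter~\eqref{eq:identity}: it is odd, and it preserves norms. So let $h$ be any mapping with these properties from a normed space $X$ to a Hilbert space $H$, and let $x_1,\ldots,x_n\in X$. The left side of~\eqref{eq:identity} is an average over $k$, and therefore
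$$
\max_{k\in\n}\sum_{i,j}\|h(x_i-x_k)-h(x_j-x_k)\|_H^2\ge\sum_{i,j}\|x_i-x_j\|_X^2.
$$
Thus one of the given points is always a good center, and it can be found by trying all of them. This applies to the homogeneous Mazur map from the Schatten $p$-class, $p\ge2$, to the Hilbert--Schmidt class, for which an efficient way to find a good center was asked for in~\cite{KNT21}.
\end{remark}

\begin{remark}\label{rem:sharp}
By~\cite[Lemmas~1.11 and~1.12]{Nao14}, the growth in $p$ in Theorem~\ref{thm:main} is optimal and the assumption $p\ge2$ is needed. Standard examples (compare~\cite{LLR95,Mat97}) show this for~\eqref{eq:gap}, and hence for the embedding.

For large $p$, take a bounded degree regular expander $G$ on $n\asymp e^p$ vertices, with normalized adjacency matrix $A$. The vectors $f_i=(d_G(i,k))_{k=1}^n\in\ell_p^n$ satisfy $d_G(i,j)\le\|f_i-f_j\|_p\le n^{1/p}d_G(i,j)$. At least half of the pairs have $d_G(i,j)\gtrsim\log n$, so $\gamma(A,\|\cdot\|_{\ell_p}^2)\gtrsim p^2$, whereas $1-\lambda_2(A)\gtrsim1$.

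For $p\in[1,2)$, let $A$ be the simple random walk on $\{0,1\}^k\subseteq\ell_p$. Jensen's inequality gives $\gamma(A,\|\cdot\|_{\ell_p}^2)\ge(k/2)^{2/p}$, whereas $1/(1-\lambda_2(A))=k/2$.
\end{remark}

\section{Interpolation and antisymmetry}\label{sec:interpolation}

We use the basic theorem of complex interpolation~\cite[Theorems~4.1.2 and~5.1.2]{BL76} in the following form. If a scalar $N$ by $N$ matrix has norm at most $M_0$ on $\ell_2^N(Z)$ and at most $M_1$ on $\ell_2^N(H)$, then its norm on $\ell_2^N([Z,H]_\theta)$ is at most $M_0^{1-\theta}M_1^\theta$.

For $x=(x_1,\ldots,x_n)\in X^n$ write $(Ax)_i=\sum_ka_{ik}x_k$ and
$$
\mathcal V(x)\eqdef\bigg(\frac1{n^2}\sum_{i,j}\|x_i-x_j\|_X^2\bigg)^{\frac12},\qquad
\mathcal E(x)\eqdef\bigg(\frac1n\sum_{i,j}a_{ij}\|x_i-x_j\|_X^2\bigg)^{\frac12}.
$$
The first lemma says that $A$ decreases $\mathcal V$ by a definite factor. The second bounds the decrease in terms of $\mathcal E$. For a different way to interpolate a spectral gap while keeping a strict contraction, in scalar $L_p$ spaces, see~\cite[Section~4]{HMO14} and the argument of Nazarov discussed there.

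\begin{lemma}\label{lem:contract}
In the setting of Theorem~\ref{thm:interpolation}, $\mathcal V(Ax)\le\lambda(A)^\theta\,\mathcal V(x)$ for all $x\in X^n$.
\end{lemma}

\begin{proof}
Define an operator $T$ on $n$ by $n$ arrays $F=(F_{ij})$ by
$$
(TF)_{ij}\eqdef\sum_{k,l}a_{ik}a_{jl}\frac{F_{kl}-F_{lk}}2.
$$
If $F$ is $Z$-valued, then by convexity
$$
\|(TF)_{ij}\|_Z^2\le\sum_{k,l}a_{ik}a_{jl}\frac{\|F_{kl}\|_Z^2+\|F_{lk}\|_Z^2}{2}.
$$
Summing over $i,j$ shows that $T$ has norm at most $1$ on $\ell_2^{n^2}(Z)$.

Let $e_1,\ldots,e_n\in\R^n$ be orthonormal with $Ae_s=\lambda_s(A)e_s$. The operator $T$ vanishes on symmetric scalar arrays. Their orthogonal complement has the orthogonal basis $\{e_s\otimes e_t-e_t\otimes e_s\}_{s<t}$, consisting of eigenvectors of $T$ with eigenvalues $\lambda_s(A)\lambda_t(A)$. These have modulus at most $\lambda(A)$ because $t\ge2$. Hence $T$ has norm at most $\lambda(A)$ on $\ell_2^{n^2}$, and so also on $\ell_2^{n^2}(H)$.

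By interpolation, $T$ has norm at most $\lambda(A)^\theta$ on $\ell_2^{n^2}(X)$. Apply this to $F_{ij}=x_i-x_j$, for which $(TF)_{ij}=(Ax)_i-(Ax)_j$.
\end{proof}

\begin{lemma}\label{lem:step}
If $q\in[1,2]$ and $X$ is a Banach space with $S=S_q(X)<\infty$, then
$$
\forall\,x\in X^n,\qquad\mathcal V(x)^q\le\mathcal V(Ax)^q+3(4S)^q\,\mathcal E(x)^q.
$$
\end{lemma}

\begin{proof}
We first prove a version of the familiar variance inequality for uniformly smooth spaces (compare~\cite{Pis75,Bal92}). Let $U$ be a random vector taking finitely many values in $X$. Put $m=\E U$ and $\sigma^2=\E\|U-m\|_X^2$. Apply~\eqref{eq:smooth} to $m$ and $U-m$, and take expectations. Since $\E\|2m-U\|_X^q\ge\|m\|_X^q$ by Jensen's inequality, and $1\le q\le2$, we find that
$$
(\E\|U\|_X)^q\le\E\|U\|_X^q\le\|m\|_X^q+2S^q\sigma^q.
$$
The variance of $\|U\|_X$ is at most $\E(\|U\|_X-\|m\|_X)^2\le\sigma^2$. As $t\mapsto t^{q/2}$ is subadditive and $S\ge1$, it follows that
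\begin{equation}\label{eq:variance}
\left(\E\|U\|_X^2\right)^{q/2}\le(\E\|U\|_X)^q+\sigma^q\le\|m\|_X^q+3S^q\sigma^q.
\end{equation}

Now fix $i,j$ and let $U=x_k-x_l$, where the pair $(k,l)$ is chosen with probability $a_{ik}a_{jl}$. Then $m=(Ax)_i-(Ax)_j$. Write $\delta_i=(\sum_ka_{ik}\|x_k-x_i\|_X^2)^{1/2}$. Since $\|(Ax)_i-x_i\|_X\le\delta_i$, the triangle inequality gives $\sigma\le2\delta_i+2\delta_j$. So~\eqref{eq:variance} yields
$$
\bigg(\sum_{k,l}a_{ik}a_{jl}\|x_k-x_l\|_X^2\bigg)^{q/2}\le\|(Ax)_i-(Ax)_j\|_X^q+3S^q(2\delta_i+2\delta_j)^q.
$$
Take norms in $L_{2/q}$ of the uniform probability measure on the pairs $(i,j)$. The left side has norm $\mathcal V(x)^q$, because the columns of $A$ sum to $1$. The first term on the right has norm $\mathcal V(Ax)^q$. The second has norm at most $3S^q(4\mathcal E(x))^q$, because $\frac1n\sum_i\delta_i^2=\mathcal E(x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
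We may assume that $S=S_q(X)<\infty$ and $\lambda(A)<1$. By Lemmas~\ref{lem:contract} and~\ref{lem:step}, every $x\in X^n$ satisfies
$$
\left(1-\lambda(A)^\theta\right)\mathcal V(x)^q\le\left(1-\lambda(A)^{\theta q}\right)\mathcal V(x)^q\le3(4S)^q\,\mathcal E(x)^q.
$$
Raise this to the power $2/q$ and note that $16\cdot3^{2/q}\le144$.
\end{proof}

\section{Duality}\label{sec:duality}

We use von Neumann's minimax theorem (see~\cite{Sio58}): for a bilinear form on a product of two nonempty compact convex subsets of Euclidean spaces, $\min\max=\max\min$. Write $\langle A,c\rangle=\sum_{i,j}a_{ij}c_{ij}$ and $1/\infty=0$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Assume (2). Applying~\eqref{eq:gamma} in $Y$ to each coordinate of $f$, summing, and using~\eqref{eq:dual} gives $\gamma(A,d_X^p)\le D\gamma(A,d_Y^p)$ for all $D>K$. This proves (1).

Assume (1). Put $d_{ij}=d_X(x_i,x_j)^p$ and $\Sigma=\sum_{i,j}d_{ij}>0$. To each $m\in\N$ and each nonconstant configuration $y_1,\ldots,y_n\in Y^m$ associate the matrix with entries $t\,d_{\ell_p^m(Y)}(y_i,y_j)^p$, where $t>0$ is chosen so that the entries sum to $\Sigma$. The closure $\mathcal C$ of the set of these matrices is compact. It is also convex. Indeed, concatenating $k$ copies of one configuration with $l$ copies of another produces, as $k,l\in\N$ vary, a dense subset of the segment between their matrices.

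By~\eqref{eq:gamma} and (1), every symmetric stochastic $A$ satisfies
$$
\min_{c\in\mathcal C}\langle A,c\rangle\le\frac{\Sigma}{n\gamma(A,d_Y^p)}\le\frac{K\Sigma}{n\gamma(A,d_X^p)}\le K\langle A,d\rangle.
$$
The minimax theorem gives a single $c\in\mathcal C$ with $\langle A,c-Kd\rangle\le0$ for all such $A$. Taking $A$ to be the permutation matrix of a transposition shows that $c_{ij}\le Kd_{ij}$ for all $i,j$.

Choose a sequence of configurations whose matrices tend to $c$. For each of them define $f(x_i)=y_{i^*}$, where $i^*$ is the least index with $x_{i^*}=x_i$. Since $c_{ii^*}=0$ and $(c_{ij}^{1/p})$ obeys the triangle inequality, we have $c_{i^*j^*}=c_{ij}$. Hence, along the sequence,
$$
\limsup\, t\|f\|_{\Lip}^p\le K\qquad\text{and}\qquad t\sum_{i,j}d_{\ell_p^m(Y)}(f(x_i),f(x_j))^p\to\Sigma.
$$
As $D>K$, eventually $f$ is nonconstant and satisfies~\eqref{eq:dual}.
\end{proof}

\end{document}
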